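\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\CM}{CM}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\del}}
\newcommand{\ddb}{i\del\delb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[CscK metrics on fibrations]{Constant scalar curvature K\"ahler metrics on fibrations without uniform estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi\colon X\to B$ be a holomorphic submersion of compact K\"ahler manifolds, with constant scalar curvature K\"ahler fibres and with no non-zero holomorphic vector fields on the fibres or the base. A theorem of Fine gives a condition on the $\CM$-line bundle under which $X$ has constant scalar curvature metrics in all classes which make the base sufficiently large. This article gives a short proof. The equation is solved as a formal power series, and the error is then removed by a general perturbation theorem which makes no reference to the fibration. Every estimate is made in one fixed metric and may lose any power of the parameter. The local models and uniform elliptic theory of the earlier proofs are therefore not needed.
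\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The search for constant scalar curvature K\"ahler (cscK) metrics in a prescribed K\"ahler class goes back to Calabi \cite{calabi}. One source of examples is the adiabatic limit, in which the base of a fibration is stretched by a large factor $r$. Hong \cite{hong} used it for projectivised vector bundles, and Fine \cite{fine04} for fibrations whose fibres have varying moduli and no holomorphic vector fields. In \cite{fine07} Fine derived from the latter work an existence theorem with a purely topological condition on the base.

Dervan and Sektnan \cite{ds20} later found a gap in \cite{fine04} when the base has dimension at least two: uniqueness of the solution to the limiting equation on the base does not suffice to invert its linearisation. They closed the gap using the semi-positivity of the Weil--Petersson form, and extended the result to extremal metrics. The method has since been applied to more general fibres; see, for example, \cite{ds21, ortu}.

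The proofs in \cite{fine04, ds20} construct approximate solutions and then correct them, and the correction is the hard part. It is carried out in norms defined by the stretched metrics. One compares these metrics with local product models to obtain Sobolev and elliptic constants independent of $r$, controls the dependence of curvature on the K\"ahler structure in the same norms, and combines all this with a bound on the first eigenvalue of the linearised equation.

The point of this article is that none of this uniformity is required. The approximate solutions can be made accurate to all orders in $1/r$, so any polynomial bound on the inverse of the linearisation will do. In a fixed metric, such a bound follows from one integration by parts and one commutator.

\subsection{Overview of the results}

As in \cite{fine07}, all manifolds, fibres included, are taken to be connected. Let $\pi\colon X\to B$ be a holomorphic submersion of compact K\"ahler manifolds, with $\dim B=m$ and with fibres $Y_b$ of dimension $n$. Given a relatively ample line bundle $L\to X$, put
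\begin{equation}\label{alpha}
s=\frac{n\,c_1(Y_b)\,c_1(L)|_{Y_b}^{n-1}}{c_1(L)|_{Y_b}^n},
\qquad
\alpha=\frac{\pi_*\left[\left((n+1)c_1(K_{X/B})+s\,c_1(L)\right)c_1(L)^n\right]}{(n+1)\,\pi_*(c_1(L)^n)}.
\end{equation}
The number $s$ is independent of $b$, and the class $\alpha\in H^{1,1}(B)$ is a positive multiple of the first Chern class of the $\CM$-line bundle. The following is Theorem 1.1 of \cite{fine07}. It is proved in section \ref{main proof}.

\begin{theorem}[Fine]\label{main}
Suppose that neither $B$ nor any fibre carries a non-zero holomorphic vector field, and that $c_1(L)|_{Y_b}$ contains a cscK metric for every $b$. Suppose also that one of the following holds:
\begin{enumerate}
\item $\alpha-c_1(B)=0$, and $\kappa_B$ is an arbitrary K\"ahler class on $B$;
\item $\alpha-c_1(B)$ is a K\"ahler class, and $\kappa_B=\alpha-c_1(B)$.
\end{enumerate}
Then there is a cscK metric in $\kappa_r=c_1(L)+r\pi^*\kappa_B$ for every sufficiently large real number $r$.
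\end{theorem}

The correction step is supplied by the next result, in which no fibration appears. It is proved in section \ref{perturbation}, independently of Theorem \ref{main}.

\begin{theorem}\label{perturb}
Let $(X,\Omega_*)$ be a compact K\"ahler manifold with no non-zero holomorphic vector fields. For large $r$, let $\Omega_r\geq\Omega_*$ be K\"ahler forms and $\tau_r$ constants such that, for all $k$ and $p$,
$$
\|\Omega_r\|_{C^k}=O(r),
\qquad
\|\Scal(\Omega_r)-\tau_r\|_{C^k}=O(r^{-p}),
$$
the norms being those of $\Omega_*$. Then $[\Omega_r]$ contains a cscK metric for all sufficiently large $r$.
\end{theorem}

Apart from textbook K\"ahler geometry and elliptic theory for a fixed operator, three results are quoted.
\begin{itemize}
\item \emph{Donaldson's uniqueness theorem} \cite{donaldson}. On a compact manifold with no non-zero holomorphic vector fields, the first Chern class of an ample line bundle contains at most one cscK metric.
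\item \emph{The Aubin--Yau theorem} \cite{aubin, yau}. Given a K\"ahler form $\beta'$ on $B$, a smooth function $f$ and $\lambda\leq 0$, there are a K\"ahler form $\beta=\beta'+\ddb\psi$ and a constant $C$ with $\beta^m=e^{f-\lambda\psi+C}\beta'^m$.
\item \emph{Borel's lemma} \cite[Theorem 1.2.6]{hormander}. Any formal series $\sum\eps^jf_j$ of smooth functions on a compact manifold $M$ is the Taylor series at $\eps=0$ of a smooth function on $\mathbb R\times M$.
\end{itemize}
The first two are used in \cite{fine07} as well. No result of \cite{fine04, fine07, ds20} is assumed.

Several ideas are borrowed. The plan of approximating and then perturbing, with alternate corrections on the base and the fibres, is that of \cite{hong, fine04}. The choice of metrics on the fibres and the base follows \cite{fine07}, and the fibre integral (\ref{a}) is due to Fujiki--Schumacher \cite{fs}. Deducing a polynomial eigenvalue bound from $H^0(X,TX)=0$ by comparison with a fixed metric is an idea of \cite{fine04}. Following a formal solution by a fixed point argument is common in singular perturbation problems; \cite{allr} is a recent instance in K\"ahler geometry.

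What is added here is Theorem \ref{perturb}, which obtains the whole of the correction step from the comparison with a fixed metric. The approximation step is also shortened. The expansion of the scalar curvature needs no splitting into horizontal and vertical parts, and the linearisation on the base factorises, so that it is inverted without any positivity of the Weil--Petersson form.

\section{Proof of Theorem \ref{main}}\label{main proof}

Functions are real valued, pull-backs from $B$ are suppressed, and $L^2_k$ denotes the Sobolev space of order $k$. For a K\"ahler form $\Omega=ig_{j\bar k}\,dz^j\wedge d\bar z^k$ on a compact $N$-fold, write $\rho(\Omega)=-\ddb\log\det g$, $\Scal(\Omega)=\tr_\Omega\rho(\Omega)$ and $\Delta=\tr_\Omega\ddb$; thus $\Delta$ has non-positive spectrum. The derivative of $\phi\mapsto\Scal(\Omega+\ddb\phi)$ at $0$ is
$$
\cL\phi=-\Delta^2\phi-R^{j\bar k}\phi_{j\bar k}.
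$$
Let $\cD\phi=\delb\nabla^{1,0}\phi$. Bochner's formula says that $|\cD\phi|^2$ and $(\Delta\phi)^2-R^{j\bar k}\phi_j\phi_{\bar k}$ have the same integral. Integrating by parts and using $\nabla_jR^{j\bar k}=g^{j\bar k}\del_j\Scal(\Omega)$ therefore gives
\begin{equation}\label{bochner}
-\int\phi\,\cL\phi\;\Omega^N
=\int\left(|\cD\phi|^2+\tfrac12\phi^2\Delta\Scal(\Omega)\right)\Omega^N.
\end{equation}
When $\Omega$ is cscK, $\cL=-\cD^*\cD$. (See \cite[Chapter 4]{szekelyhidi} for these formulae.) If in addition there are no non-zero holomorphic vector fields, the kernel of $\cL$ is the constants and its image is the functions of mean zero.

For the rest of this section the hypotheses of Theorem \ref{main} are in force. Put $\sigma=2\pi s$, the mean scalar curvature of any K\"ahler metric in $c_1(L)|_{Y_b}$. The first lemma deals with the fibres.

\begin{lemma}\label{fibres}
There is a closed real $(1,1)$-form $\omega\in c_1(L)$ which restricts to a cscK metric on each fibre. Let $\cL_V$ be the operator given on each fibre by the $\cL$ of this metric, and let $\langle f\rangle\in C^\infty(B)$ be the fibrewise mean of $f$ with respect to $\omega^n$. Then
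$$
\cL_V\left(C^\infty(X)\right)=\{f\in C^\infty(X):\langle f\rangle=0\}.
$$
\end{lemma}

\begin{proof}
Choose a closed real $(1,1)$-form $\omega'\in c_1(L)$ and a smooth family of volume forms $\mu_b$ on the fibres. For potentials $\phi$ on $Y_b$, set
$$
G_b(\phi)=\Scal(\omega'|_{Y_b}+\ddb\phi)-\sigma-\int_{Y_b}\phi\,\mu_b.
$$
In a smooth local trivialisation of $\pi$, and for $k>n$, this is a smooth $L^2_k$-valued function of $b$ and $\phi\in L^2_{k+4}$, wherever $\omega'|_{Y_b}+\ddb\phi>0$. The zeros of $G_b$ are the cscK potentials with $\int\phi\,\mu_b=0$. They are smooth by elliptic regularity, so by Donaldson's theorem there is exactly one, $\phi_b$. The derivative of $G_b$ at $\phi_b$ is
$$
G_b'\psi=\cL_b\psi-\int_{Y_b}\psi\,\mu_b,
$$
which is invertible by the description of the kernel and image of $\cL_b$ above. By the implicit function theorem, $\phi_b\in L^2_{k+4}$ is smooth in $b$ for every $k>n$. So the $\phi_b$ define $\phi\in C^\infty(X)$, and one takes $\omega=\omega'+\ddb\phi$.

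Clearly $\langle\cL_Vv\rangle=0$ for all $v$. Conversely, let $\langle f\rangle=0$. Since $(G'_b)^{-1}$ is smooth in $b$, the functions $(G_b')^{-1}(f|_{Y_b})$ define $v\in C^\infty(X)$. Taking the mean of $G_b'v=f$ shows that $\int_{Y_b}v\,\mu_b=0$, so $\cL_Vv=f$.
\end{proof}

A real $(1,1)$-form $\eta$ which is closed and positive on the fibres gives a Hermitian metric on $K_{X/B}^*$. Its curvature form $\rho_V(\eta)\in-2\pi c_1(K_{X/B})$ restricts to the Ricci form of each fibre. Write $\eta^{[j]}=\eta^j/j!$, with $\eta^{[j]}=0$ for $j<0$, and omit wedge signs. Define
\begin{equation}\label{a}
a=\frac{\pi_*\left(\sigma\,\omega^{[n+1]}-\rho_V(\omega)\,\omega^{[n]}\right)}{\pi_*(\omega^{[n]})}.
\end{equation}
The denominator is a positive constant, so $a$ is a closed real $(1,1)$-form on $B$. Comparison with (\ref{alpha}) gives $[a]=2\pi\alpha$.

If $\beta$ is a K\"ahler form on $B$ and $v\in C^\infty(X)$, then $\omega+\eps^{-1}\beta+\eps\,\ddb v$ is K\"ahler for small $\eps>0$. Set
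$$
T(\eps,\beta,v)=\eps^{-1}\left(\Scal(\omega+\eps^{-1}\beta+\eps\,\ddb v)-\sigma\right).
$$

\begin{lemma}\label{expansion}
The function $T(\eps,\beta,v)$ extends smoothly to $\eps=0$, jointly in the point of $X$ and in any parameters on which $\beta$ and $v$ depend smoothly. Moreover,
$$
T(0,\beta,v)=Q(\beta)+\cL_Vv,
\qquad\text{where}\quad
\langle Q(\beta)\rangle=\tr_\beta(\rho(\beta)-a).
$$
\end{lemma}

\begin{proof}
Let $\eta=\omega+t\,\ddb v$ with $t$ small, and $\Omega=\eta+\eps^{-1}\beta$. Since $\beta^{m+1}=0$, the forms
\begin{align*}
\eps^m\Omega^{[n+m]}&=\eta^{[n]}\beta^{[m]}+\eps\,\eta^{[n+1]}\beta^{[m-1]}+\cdots,\\
\eps^m\Omega^{[n+m-1]}&=\eta^{[n-1]}\beta^{[m]}+\eps\,\eta^{[n]}\beta^{[m-1]}+\cdots
\end{align*}
are polynomials in $\eps$. The first is a volume form at $\eps=0$, so it equals $e^{\eps h}\eta^{[n]}\beta^{[m]}$ with $h$ smooth up to $\eps=0$. In coordinates for which $\pi$ is a projection, the density of $\eta^{[n]}\beta^{[m]}$ is the determinant of $\eta$ along the fibres times that of $\beta$. Hence $\rho(\Omega)=\rho_V(\eta)+\rho(\beta)-\eps\,\ddb h$, and $\Sigma(\eps,t)=\Scal(\Omega)$ satisfies
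\begin{equation}\label{wedge}
(\Sigma-\sigma)\,\eps^m\Omega^{[n+m]}
=\left(\rho_V(\eta)+\rho(\beta)-\eps\,\ddb h\right)\eps^m\Omega^{[n+m-1]}-\sigma\,\eps^m\Omega^{[n+m]}.
\end{equation}
It follows that $\Sigma$ is smooth up to $\eps=0$, in all variables and parameters. At $\eps=0$, (\ref{wedge}) reads $\Sigma\,\eta^{[n]}\beta^{[m]}=\rho_V(\eta)\,\eta^{[n-1]}\beta^{[m]}$, so $\Sigma(0,t)$ is the fibrewise scalar curvature of $\eta$. In particular $\Sigma(0,0)=\sigma$ and $\del_t\Sigma(0,0)=\cL_Vv$. Thus $T=(\Sigma(\eps,\eps)-\sigma)/\eps$ extends smoothly, with value $Q(\beta)+\cL_Vv$, where $Q(\beta)=\del_\eps\Sigma(0,0)$.

At $t=0$, the coefficient of $\eps$ in (\ref{wedge}) is
$$
Q(\beta)\,\omega^{[n]}\beta^{[m]}
=\left((\rho(\beta)+\rho_V(\omega))\,\omega^{[n]}-\sigma\,\omega^{[n+1]}\right)\beta^{[m-1]}
-(\ddb h|_{\eps=0})\,\omega^{[n-1]}\beta^{[m]}.
$$
Apply $\pi_*$. The last term vanishes by Stokes' theorem on each fibre, and what remains is $\langle Q(\beta)\rangle\,\beta^{[m]}=(\rho(\beta)-a)\,\beta^{[m-1]}$.
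\end{proof}

The condition on $\alpha-c_1(B)$ is used only in the next lemma. Write $\beta_u=\beta+\ddb u$ for $u\in C^\infty(B)$.

\begin{lemma}\label{base}
There is a K\"ahler form $\beta\in\kappa_B$ such that $\langle Q(\beta)\rangle$ is constant and the derivative of $u\mapsto\langle Q(\beta_u)\rangle$ at $0$ maps $C^\infty(B)$ onto the functions of mean zero.
\end{lemma}

\begin{proof}
By hypothesis, $2\pi(c_1(B)-\alpha)=\lambda\kappa_B$ with $\lambda=0$ or $-2\pi$. For a K\"ahler form $\beta'\in\kappa_B$ one can therefore write $\rho(\beta')-a=\lambda\beta'+\ddb f$. The form $\beta$ given by the Aubin--Yau theorem then satisfies $\rho(\beta)-a=\lambda\beta$. Consequently
$$
\rho(\beta_u)-a=\lambda\beta_u-\ddb\left(\lambda u+\log(\beta_u^m/\beta^m)\right),
$$
and taking the trace gives
$$
\langle Q(\beta_u)\rangle=m\lambda-\Delta_{\beta_u}\left(\lambda u+\log(\beta_u^m/\beta^m)\right).
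$$
At $u=0$ this equals $m\lambda$ and has derivative $-\Delta_\beta(\Delta_\beta+\lambda)$. As $\lambda\leq0$, both factors are invertible on functions of mean zero.
\end{proof}

Fix this $\beta$. For a triple $w=(u,v,\tau)\in C^\infty(B)\times C^\infty(X)\times\mathbb R$ with $\beta_u>0$, put
$$
E(\eps,w)=T(\eps,\beta_u,v)-\tau.
$$
Below, $O(\eps^k)$ stands for $\eps^k$ times a function which is smooth on $[0,\eps_0)\times X$ for some $\eps_0>0$.

\begin{lemma}\label{formal}
There is a smooth family $w(\eps)=(u(\eps),v(\eps),\tau(\eps))$, with $u(0)=0$, such that $E(\eps,w(\eps))=O(\eps^k)$ for every $k$.
\end{lemma}

\begin{proof}
Since $\langle Q(\beta)\rangle$ is constant, Lemma \ref{fibres} gives $w_0=(0,v_0,\tau_0)$ with $E(0,w_0)=0$. The derivative of $E(0,\cdot)$ at $w_0$ is
$$
\Lambda(u,v,\tau)=Q'(u)+\cL_Vv-\tau,
$$
where $Q'$ is the derivative of $u\mapsto Q(\beta_u)$ at $0$. The map $\Lambda$ is onto $C^\infty(X)$. Indeed, given $f$, Lemma \ref{base} provides $u$ and $\tau$ with $\langle Q'(u)\rangle-\tau=\langle f\rangle$, and Lemma \ref{fibres} then provides $v$.

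Let $w(\eps)$ and $z(\eps)$ be smooth families of triples with $w(0)=w_0$. By Lemma \ref{expansion}, $E(\eps,w(\eps)+tz(\eps))$ is smooth in $(\eps,t)$. Expanding in $t$ and putting $t=\eps^k$, with $k\geq1$, gives
\begin{equation}\label{taylor}
E\left(\eps,w(\eps)+\eps^kz(\eps)\right)=E(\eps,w(\eps))+\eps^k\Lambda z(0)+O(\eps^{k+1}).
\end{equation}
As $\Lambda$ is onto, one can therefore choose $w_1,w_2,\ldots$ in turn so that
$$
E(\eps,w_0+\eps w_1+\cdots+\eps^kw_k)=O(\eps^{k+1})
$$
for each $k$. By Borel's lemma there is a smooth family $w(\eps)$ with Taylor series $\sum\eps^jw_j$. It differs from the $k$th partial sum by $\eps^{k+1}$ times a smooth family, so (\ref{taylor}) gives $E(\eps,w(\eps))=O(\eps^{k+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $\eps=1/r$ and $w(\eps)$ as in Lemma \ref{formal}, define
$$
\Omega_r=\omega+r\beta_{u(\eps)}+\eps\,\ddb v(\eps)\in\kappa_r,
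\qquad
\tau_r=\sigma+\eps\,\tau(\eps).
$$
In every $C^k$-norm, $\Omega_r=O(r)$ and $\Scal(\Omega_r)-\tau_r=\eps E(\eps,w(\eps))=O(r^{-p})$ for all $p$. Choose $r_0$ so that $\Omega_*=\frac12(\omega+r_0\beta)$ is K\"ahler. For large $r$,
$$
\Omega_r\geq\omega+r_0\beta_{u(\eps)}+\eps\,\ddb v(\eps)\geq\Omega_*,
$$
because the middle term tends to $2\Omega_*$.

Finally, let $\xi$ be a holomorphic vector field on $X$. On the compact connected fibre $Y_b$, $D\pi(\xi)$ is a holomorphic map to $T_bB$ and so is constant. Thus $\xi$ projects to a holomorphic vector field on $B$, which must vanish. Then $\xi$ is tangent to the fibres, and so vanishes too. All the hypotheses of Theorem \ref{perturb} hold, and it gives the required metric.
\end{proof}

\section{Perturbation with polynomial losses}\label{perturbation}

This section proves Theorem \ref{perturb}. Let $N=\dim X$, and let $\|\cdot\|_j$ be the $L^2_j$-norm of the fixed metric $\Omega_*$, for $j\in\mathbb Z$. A subscript $r$ marks objects defined by $\Omega_r$. Write $x\preceq y$ if there is an $A$ such that $x\leq r^Ay$ for all large $r$. Both $A$ and the threshold for $r$ may depend on the orders of the norms involved, but not on the functions being estimated.

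Since $\Omega_r\geq\Omega_*$ and $\|\Omega_r\|_{C^k}=O(r)$, every $C^k$-norm of $g_r$ and of $g_r^{-1}$ is $\preceq1$. So if a differential operator of order $q$ has coefficients which, in a fixed finite atlas, are fixed polynomials in $g_r^{-1}$, $g_r$ and derivatives of $g_r$, with smooth coefficients, then its norm as a map $L^2_{j+q}\to L^2_j$ is $\preceq1$. This will be used without comment.

It suffices to find a zero of
$$
F_r(\phi)=\Scal(\Omega_r+\ddb\phi)-\tau_r-\int_X\phi\,\Omega_r^N.
$$
The derivative of $F_r$ at $0$ is $-P_r$, where $P_r\phi=-\cL_r\phi+\int_X\phi\,\Omega_r^N$.

\begin{lemma}\label{inverse}
Let $j\geq-2$. For large $r$, the map $P_r\colon L^2_{j+4}\to L^2_j$ is invertible, and $\|\phi\|_{j+4}\preceq\|P_r\phi\|_j$.
\end{lemma}

\begin{proof}
The map $P_r$ differs from $\Delta_r^2$ by a compact operator, so it has index zero. It is therefore enough to prove the inequality, and one may take $\phi$ to be smooth.

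Begin with $j=-2$. The operator $\delb$ on sections of $T^{1,0}X$ does not depend on $r$, has injective symbol and, by hypothesis, has no kernel. Hence $\|\xi\|_1\leq C\|\delb\xi\|_0$ for all $\xi$. Apply this to $\xi=\nabla_r^{1,0}\phi$. As $\phi$ is real, $d\phi$ is recovered from $\xi$ by contraction with $g_r$, and so
$$
\|d\phi\|_1^2\preceq\|\cD_r\phi\|_0^2\preceq\int_X|\cD_r\phi|_r^2\,\Omega_r^N.
$$
If $t$ is the $\Omega_*$-mean of $\phi$, then $\|\phi-t\|_2\leq C\|d\phi\|_1$ by the Poincar\'e inequality, whilst $|t|\preceq|\int\phi\,\Omega_r^N|+\|\phi-t\|_0$. Together with (\ref{bochner}), this gives
\begin{align*}
\|\phi\|_2^2
&\preceq\int_X|\cD_r\phi|_r^2\,\Omega_r^N+\left(\int_X\phi\,\Omega_r^N\right)^2\\
&=\int_X\phi\,P_r\phi\;\Omega_r^N-\frac12\int_X\phi^2\,\Delta_r(\Scal(\Omega_r)-\tau_r)\,\Omega_r^N.
\end{align*}
The last integral is $O(r^{-p})\|\phi\|_0^2$ for every $p$, so it can be absorbed into the left-hand side. The one before it has absolute value $\preceq\|\phi\|_2\|P_r\phi\|_{-2}$. This proves the case $j=-2$.

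Now suppose the inequality holds for $j$, and let $Z$ be a fixed real vector field. Then
$$
P_r(Z\phi)=Z(P_r\phi)-[\cL_r,Z]\phi+\int_XZ\phi\;\Omega_r^N,
$$
and the commutator $[\cL_r,Z]$ has order at most four. Using the inductive hypothesis first for $Z\phi$ and then for $\phi$,
$$
\|Z\phi\|_{j+4}\preceq\|P_r\phi\|_{j+1}+\|\phi\|_{j+4}\preceq\|P_r\phi\|_{j+1}.
$$
Summing over finitely many $Z$ which span each tangent space, and adding the bound for $\|\phi\|_{j+4}$, gives the inequality for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perturb}]
Fix $k=N+1$, so that $L^2_k$ is an algebra and $L^2_{k+4}\subset C^{4,1/2}$. Let $g$ be the tensor corresponding to $\Omega_r+\ddb\phi$. If $A$ is large enough and $\|\phi\|_{k+4}\leq r^{-A}$, then $g$ is positive, $\|g\|_{k+2}\preceq1$, and the Neumann series for $g^{-1}$ about $g_r^{-1}$ gives $\|g^{-1}\|_k\preceq1$.

In coordinates, scalar curvature is a universal polynomial in the entries of $g^{-1}$ and of the first two derivatives of $g$, and the derivative of $g^{-1}$ in a direction $h$ is $-g^{-1}hg^{-1}$. Since $L^2_k$ is an algebra, $F_r\colon L^2_{k+4}\to L^2_k$ is smooth on this ball and its second derivative there has norm $\preceq1$. By Lemma \ref{inverse}, after increasing $A$, for all large $r$,
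$$
\|P_r^{-1}\|\leq r^A,
\qquad
\|D^2F_r(\phi)\|\leq r^A\quad\text{whenever }\|\phi\|_{k+4}\leq r^{-A}.
$$

Consider $\Phi(\phi)=\phi+P_r^{-1}F_r(\phi)$ on the ball $\|\phi\|_{k+4}\leq r^{-3A}$. Its derivative is $P_r^{-1}(DF_r(\phi)-DF_r(0))$, which has norm at most $r^{-A}\leq\frac12$. Also
$$
\|\Phi(0)\|_{k+4}\leq r^A\|\Scal(\Omega_r)-\tau_r\|_k\leq\tfrac12r^{-3A}
$$
for large $r$, by the hypothesis with $p>4A$. So $\Phi$ is a contraction of the ball into itself. Its fixed point $\phi$ is a $C^{4,1/2}$ solution of the elliptic equation $\Scal(\Omega_r+\ddb\phi)=\text{const}$, and is therefore smooth.
\end{proof}

\end{document}
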